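\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Markov exponents of subanalytic domains]{Markov exponents of plane subanalytic domains, peak polynomials, and Puiseux expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Markov exponent, and the optimal H\"older exponent of the Siciak extremal function, for every compact subanalytic domain in the plane. The answer involves the Puiseux expansions at the cusps and a single function $\beta(\alpha,a)$, for which we give a variational formula. This function is continuous, and as a consequence the Markov exponent of a semialgebraic set need not be rational. The exponent of $\{0\le x\le 1,\ ax^{3/2}\le y\le x^{3/2}\}$ takes every value in $[3,6)$ as $a$ runs through $[0,1)$, and every real number $\mu\geq 2$ is the Markov exponent of a semialgebraic disc. For the cusps $\{0\le x\le1,\ ax^{\alpha}\le y\le x^{\alpha}\}$, with $\alpha>1$ real, we obtain the order of the Markov factors up to multiplicative constants.
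\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^N$ be a compact set which is the closure of its interior, and let $\|\cdot\|_K$ be the supremum norm on $K$. The \emph{Markov factors} and the \emph{Siciak extremal function} of $K$ are
\[
M_n(K)=\sup\{\|\nabla P\|_K \mid \deg P\le n,\ \|P\|_K\le1\},
\]
\[
V_K(z)=\sup\{\tfrac1n\log|P(z)| \mid n\geq 1,\ \deg P\le n,\ \|P\|_K\le 1\},\qquad z\in\C^N,
\]
where $P$ denotes a polynomial. The \emph{Markov exponent} $\mu(K)$, introduced by Baran and Ple\'sniak \cite{BP}, is the infimum of the numbers $\mu$ with $M_n(K)=O(n^\mu)$. One always has $\mu(K)\ge2$, with equality for Lipschitz domains.

Goetgheluck \cite{G} found the exponent $2\alpha$ for the cusp $\{0\le x\le1,\ 0\le y\le x^\alpha\}$. Using Hironaka's rectilinearization theorem, Paw\l ucki and Ple\'sniak \cite{PP} proved that $V_K$ is H\"older continuous, and hence that $\mu(K)$ is finite, whenever $K$ is subanalytic. Baran \cite{B} obtained the bound $\mu(K)\le 2m$ for sets with polynomial cusps of order $m$; see also \cite{BoM}, \cite{KS}. These upper bounds come from restricting polynomials to curves in $K$, and they leave open the problem of finding the exponent itself.

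The problem already arises for the sets
\[
K_{\alpha,a}=\{(x,y)\in\R^2\mid 0\le x\le1,\ ax^\alpha\le y\le x^\alpha\},\qquad \alpha>1,\quad 0\le a<1 .
\]
Erd\'elyi and Kro\'o \cite{EK} considered a linear image of $K_{\alpha,1/4}$ and proved $M_n\le n^{c\log n}$ for every real $\alpha>1$. Markov's inequality for plane cusps with irrational exponents was studied further by Pierzcha\l a \cite{P}. As far as we know, $\mu(K_{\alpha,a})$ has not been determined for any $a>0$ and $\alpha\notin\Z$, and all Markov exponents of subanalytic sets computed so far are rational.

In this paper we attach to $(\alpha,a)$ a number $\beta(\alpha,a)\in(0,1/2]$ and prove that $M_n(K_{\alpha,a})$ lies between two constant multiples of $n^{\alpha/\beta(\alpha,a)}$ (see Theorem \ref{order}). In particular the infimum defining the exponent is attained, which is not the case for all compact sets \cite{BBM}. The number $\beta(\alpha,a)$ is the infimum of the $\gamma\in(0,1)$ for which some polynomial $\Phi$ with $\Phi(0)=1$ satisfies
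\begin{equation}\label{crit}
\int_0^\infty\log|\Phi(\lambda,t\lambda^\alpha)|\,\frac{d\lambda}{\lambda^{1+\gamma}}<0\qquad\text{for all } t\in[a,1].
\end{equation}
Goetgheluck's value $2\alpha$ persists only if $a=0$ or $\alpha\in\Z$ (see Proposition \ref{half}).

We show that $\beta$ is continuous, and that for $\alpha=p/q$ in lowest terms the exponent moves from $2p/q$ to $2p$ as $a$ goes from $0$ to $1$ (see Theorem \ref{cont}). Thus, in contrast with \L ojasiewicz exponents, Markov exponents of semialgebraic sets can be irrational, and they vary continuously in a family whose boundary has a fixed Newton polygon. In every dimension $N\ge2$ they fill the whole interval $[2,\infty)$ (see Corollary \ref{all}).

Finally, we express the Markov exponent of an arbitrary compact subanalytic domain in $\R^2$ in terms of $\beta$ and of the Puiseux expansions at its cusps (see Theorem \ref{main}). By a \emph{domain} we mean here a topological surface with boundary. We do not treat sets whose boundary touches itself, and we have no closed expression for $\beta$ when $\beta<1/2$.

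The main step is the construction of polynomials of optimal degree that peak at the tip of a cusp. On an interval these are the fast decreasing polynomials of Ivanov and Totik \cite{IT}. We pass from plurisubharmonic to holomorphic functions by $L^2$ estimates, in the manner of Demailly \cite{D}. The integral in (\ref{crit}) is modelled on the indicator of a canonical product, cf. \cite{LG}.

\section{The exponent of a weighted homogeneous cusp}

\subsection{Preliminaries}

We abbreviate `plurisubharmonic' to `psh'. We will use the following two results.

\begin{theorem}[\cite{OT}]\label{OT}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex open set, $\varphi$ psh on $\Omega$, and $\varphi(z_0)>-\infty$. There is a holomorphic function $g$ on $\Omega$ with $g(z_0)=e^{\varphi(z_0)/2}$ and $\int_\Omega|g|^2e^{-\varphi}\le C$, where $C$ depends only on the diameter of $\Omega$.
\end{theorem}

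\begin{theorem}[{\cite[Theorem 4.4.2]{H}}]\label{Hor}
Let $\Omega\subset\C^2$ be a pseudoconvex open set, $\varphi$ psh on $\Omega$, and $\omega$ a $\bar\partial$-closed $(0,1)$-form with $\int_\Omega|\omega|^2e^{-\varphi}<\infty$. Then $\bar\partial b=\omega$ has a solution with
\[
\int_\Omega|b|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\Omega|\omega|^2e^{-\varphi}.
\]
\end{theorem}

If $K\subset\R^2$ has interior points, the Bernstein--Walsh inequality (see e.g. \cite{Kl}) gives
\begin{equation}\label{BW}
|P(z)|\le\|P\|_K\,\bigl(C(1+|z|)\bigr)^{\deg P},\qquad z\in\C^2 .
\end{equation}
Cauchy's estimates on balls of radius $n^{-1/\sigma}$ show that
\begin{equation}\label{HM}
V_K(z)\le C\operatorname{dist}(z,K)^\sigma\text{ near }K\quad\Longrightarrow\quad M_n(K)=O(n^{1/\sigma}).
\end{equation}

\begin{lemma}\label{slit}
Let $M\ge0$.

\noindent(1) If $v\le M$ is subharmonic in the unit disc and $v\le0$ on $[0,1)$, then $v(\zeta)\le2M|\zeta|^{1/2}$.

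\noindent(2) If $u\le M$ is psh in the unit bidisc and $u\le0$ on $[0,1)^2$, then $u(\zeta_1,\zeta_2)\le2M(|\zeta_1|^{1/2}+|\zeta_2|^{1/2})$.
\end{lemma}

\begin{proof}
The square root maps the slit disc onto a half-disc. Hence the harmonic measure of the circle at $\zeta$ is at most $\frac4\pi\arctan|\zeta|^{1/2}$, which gives (1). For (2), apply (1) first in $\zeta_1$, with $\zeta_2\in[0,1)$, and then in $\zeta_2$.
\end{proof}

\subsection{Definition of $\beta$}

Fix $\alpha>1$ and $0\le a<1$. In Sections 2 and 3 we write $K=K_{\alpha,a}$, and $c,C$ denote positive constants which may depend on $\alpha$ and $a$. For $z=(x,y)\in\C^2$ and $\lambda,r>0$ we set
\[
\delta_\lambda z=(\lambda x,\lambda^\alpha y),\qquad \|z\|=\max(|x|,|y|^{1/\alpha}),\qquad B_r=\{z\mid\|z\|<r\}.
\]
The set $\Gamma=\{x\ge0,\ ax^\alpha\le y\le x^\alpha\}$ is invariant under all $\delta_\lambda$, and $\|z\|=x$ on $\Gamma$.

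\begin{definition}
A psh function $u$ on $B_1$ is \emph{admissible} if $u\le1$ on $B_1$ and $u\le0$ on $\Gamma\cap B_1$. For $0<r\le1$ we put $h(r)=\sup\{u(z)\mid u\text{ admissible},\ z\in B_r\}$.
\end{definition}

By dilation, if $u\le M$ is psh on $B_R$, with $M\ge0$, and $u\le0$ on $\Gamma\cap B_R$, then $u\le Mh(r)$ on $B_{rR}$. In particular
\begin{equation}\label{sub}
h(rs)\le h(r)h(s).
\end{equation}

\begin{lemma}\label{local}
The following hold with constants that are locally uniform in $(\alpha,a)$.

\noindent(1) Let $u\le M$ be psh on $B_2$, with $M\ge0$, and let $u\le0$ on $K$. If $w=(1,t)\in K$ and $|z-w|\le c$, then $u(z)\le CM|z-w|^{1/2}$.

\noindent(2) $r^{1/2}\le h(r)\le Cr^c$ for $0<r\le1$.
\end{lemma}

\begin{proof}
(1) The point $w$ is a vertex of a small parallelogram in $K$ whose sides and angles are bounded below. Apply Lemma \ref{slit} (2) in the corresponding affine coordinates.

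(2) The function $\re\sqrt{-x}$ is admissible, which gives the lower bound. If $u$ is admissible, then (1), applied to $u\circ\delta_{1/2}$, shows that $u\le1/2$ on a ball of fixed radius around $(1/2,2^{-\alpha})$. Since $1-u$ is nonnegative and superharmonic on $B_1$, it follows that $1-u\ge c$ on $B_{1/2}$. So $h(1/2)\le1-c$, and (\ref{sub}) gives the upper bound.
\end{proof}

By (\ref{sub}) and Fekete's lemma we may define
\begin{equation}\label{beta}
\beta=\beta(\alpha,a):=\lim_{r\to0}\frac{\log h(r)}{\log r}=\sup_{0<r<1}\frac{\log h(r)}{\log r}.
\end{equation}
Then $0<\beta\le1/2$ and $h(r)\ge r^\beta$. Since $\Gamma$ shrinks when $a$ grows, $\beta$ is nonincreasing in $a$.

\subsection{Upper bounds for $\beta$}

\begin{lemma}\label{criterion}
Let $0<\gamma<1$, and let $\Phi$ be a polynomial with $\Phi(0)=1$. Then
\[
g(z)=\int_0^\infty\log|\Phi(\delta_\lambda z)|\,\frac{d\lambda}{\lambda^{1+\gamma}}
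\]
is psh on $\C^2$ and upper semicontinuous in $(z,\alpha,\gamma)$, and $g(\delta_sz)=s^\gamma g(z)$. If (\ref{crit}) holds, there is $\gamma'<\gamma$ such that $\beta(\alpha',a')\le\gamma'$ for all $(\alpha',a')$ in a neighborhood of $(\alpha,a)$.
\end{lemma}

\begin{proof}
We have $\log|\Phi(\delta_\lambda z)|\le C\min(\lambda,\log(2+\lambda))$, locally uniformly in $(z,\alpha)$. Fatou's lemma gives the semicontinuity, and Fubini's theorem gives the sub-mean value inequality. The homogeneity is clear, and $g(0)=0$.

Suppose that (\ref{crit}) holds. Then $g<0$ on $\Gamma\setminus\{0\}$, so $g$ is not constant, and $\sup_{B_1}g>0$ by the maximum principle. The function $g/\sup_{B_1}g$ is admissible. Hence $h(r)\ge r^\gamma$ and $\beta\le\gamma$. By semicontinuity and the compactness of $[a,1]$, condition (\ref{crit}) persists under small changes of $(\alpha,a,\gamma)$, and the last assertion follows.
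\end{proof}

\begin{proposition}\label{half}
If $a=0$ or $\alpha\in\Z$, then $h(r)\le Cr^{1/2}$ and $\beta=1/2$. In all other cases $\beta<1/2$.
\end{proposition}

\begin{proof}
Let $a=0$, let $u$ be admissible, and put $\sigma=1/(2\alpha)<1/2$. For $y\in[0,1)$ we have $u(\cdot,y)\le0$ on $[y^{1/\alpha},1)$. It follows that
\[
u(x,y)\le3(|x|^{1/2}+y^\sigma),\qquad|x|<1,\quad 0\le y<1 .
\]
Indeed, if $y^{1/\alpha}\le1/2$ and $|x-y^{1/\alpha}|<1/2$, we use Lemma \ref{slit} (1) on the disc of radius $1/2$ around $y^{1/\alpha}$. Otherwise the right side exceeds $1$. Now fix $x$. The maximum principle on the slit disc yields
\[
u(x,y)\le3|x|^{1/2}+3\re(-y)^\sigma/\cos\pi\sigma,\qquad|y|<1 .
\]
Thus $h(r)\le Cr^{1/2}$. If $\alpha\in\Z$, the automorphism $(x,y)\mapsto(x,ax^\alpha+(1-a)y)$ commutes with the dilations and reduces the assertion to the case $a=0$.

Now let $a>0$ and $\alpha\notin\Z$. Take an integer $k>\alpha$ and put $F(\lambda)=\prod_{j=1}^k(1-\lambda/j)$. Since $\int_0^\infty\log|1-\lambda|\,\lambda^{-1-\gamma}d\lambda=(\pi/\gamma)\cot\pi\gamma$ vanishes for $\gamma=1/2$, we have
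\[
J(\varepsilon):=\int_0^\infty\log|F(\lambda)+\varepsilon\lambda^\alpha|\,\frac{d\lambda}{\lambda^{3/2}}=\int_0^\infty\log\Bigl|1+\frac{\varepsilon\lambda^\alpha}{F(\lambda)}\Bigr|\,\frac{d\lambda}{\lambda^{3/2}} .
\]
Let $\mathcal L$ be the positive axis with each segment $[j-\frac14,j+\frac14]$, $1\le j\le k$, replaced by the upper semicircle. The function $\lambda^\alpha/F$ is bounded on $\mathcal L$. For small real $\varepsilon$, the function $F+\varepsilon\lambda^\alpha$ has exactly one zero in $|\lambda-j|<\frac14$, and this zero is real. So $\log(1+\varepsilon\lambda^\alpha/F)$ is holomorphic in the open upper half-discs, with logarithmic singularities on their diameters. By Cauchy's theorem,
\[
J(\varepsilon)=\re\int_{\mathcal L}\log\Bigl(1+\frac{\varepsilon\lambda^\alpha}{F(\lambda)}\Bigr)\frac{d\lambda}{\lambda^{3/2}}=\varepsilon\re\int_{\mathcal L}\frac{\lambda^{\alpha-3/2}}{F(\lambda)}\,d\lambda+O(\varepsilon^2).
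\]
Moving $\mathcal L$ through the upper half-plane to the negative axis, we find that the coefficient of $\varepsilon$ is
\[
\sin(\pi\alpha)\int_0^\infty\frac{s^{\alpha-3/2}}{F(-s)}\,ds\neq0 .
\]
For small $\varepsilon$ of the appropriate sign, $J(\varepsilon t)<0$ for all $t\in[a,1]$. Thus $\Phi=F(x)+\varepsilon y$ satisfies (\ref{crit}) with $\gamma=1/2$, and $\beta<1/2$ by Lemma \ref{criterion}.
\end{proof}

\section{Peak polynomials and Markov factors}

\subsection{Construction of peak polynomials}

Let $A\ge1$. We call $r\in(0,1]$ \emph{$A$-regular} if
\[
h(\rho)\le A(\rho/r)^\beta h(r)\qquad\text{for } r\le\rho\le1 .
\]
In this subsection the constants may depend on $A$, but not on $r$.

\begin{proposition}\label{peak}
If $r$ is $A$-regular, there is a real polynomial $Q_r$ with $\deg Q_r\le C/h(r)$, $Q_r(0)=1$, and
\[
0\le Q_r\le\min(1,Cr/x)\quad\text{on }K .
\]
If $\beta=1/2$, one can take $Q_r\in\R[x]$.
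\end{proposition}

\begin{proof}
If $\beta=1/2$, then $h(r)\le Cr^{1/2}$ by Proposition \ref{half}, and we take the Fej\'er polynomial $Q_r(\sin^2\theta)=(\sin n\theta/(n\sin\theta))^2$ with $n=\lceil r^{-1/2}\rceil$.

Let $\beta<1/2$. We may assume $R:=1/r\ge100$, since otherwise $Q_r=1$ will do. Choose an admissible $u\ge0$ with $\sup_{B_r}u>h(r)/2$, and put $v=u\circ\delta_r/h(r)$. Then $v$ is psh on $B_R$, vanishes on $\Gamma\cap B_R$, and satisfies $v(z_0)>1/2$ for some $z_0\in B_1$. Moreover,
\begin{equation}\label{vb}
0\le v\le1/h(r)\ \text{ on }B_R,\qquad v\le A\rho^\beta\ \text{ on }B_\rho\quad(1\le\rho\le R).
\end{equation}

\emph{Step 1: a holomorphic function.} Let $L\ge1$ be a number to be fixed in Step 2. Until then the constants do not depend on $L$. Let $g$ be given by Theorem \ref{OT} for $\Omega=B_2$ and $\varphi=2Lv$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$. Solve $\bar\partial b=g\bar\partial\chi$ on $B_R$ by Theorem \ref{Hor}, with weight $2Lv+4\log|z-z_0|$. Since $b$ is holomorphic near $z_0$ and $|z-z_0|^{-4}$ is not locally integrable, $b(z_0)=0$. So $G=\chi g-b$ is holomorphic on $B_R$, and
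\[
|G(z_0)|\ge e^{L/2},\qquad\int_{B_R}|G|^2e^{-2Lv}(1+|z|^2)^{-4}\le C .
\]
Cauchy's estimates on bidiscs of radius $1$ give, for every multi-index $m$,
\begin{equation}\label{Ga}
|\partial^mG(z)|\le C_m(1+\|z\|)^{4\alpha}\exp\Bigl(L\sup_{B_{\|z\|+1}}v\Bigr),\qquad z\in B_{R/2}.
\end{equation}

Let $w\in\Gamma$ with $1\le\rho:=\|w\|\le R/2$. By (\ref{vb}) and Lemma \ref{local} (1), applied to $v\circ\delta_\rho$, we have $Lv\le1$ on the bidisc with center $w$ and radii $\tau\rho$ and $\tau\rho^\alpha$, where $\tau=c(L\rho^\beta)^{-2}$. Both radii are at least $\tau\rho$. Hence
\begin{equation}\label{Gb}
|\partial^mG(w)|\le C_m\,\rho^{4\alpha}\,(L^2\rho^{2\beta-1})^{|m|+2}.
\end{equation}

\emph{Step 2: a derivative that is not small at the origin.} Since $\beta<1/2$, we can fix an integer $k\geq 1$ with $(k+2)(1-2\beta)\ge4\alpha+1$. Let $T$ be the Taylor polynomial of $G$ at $0$ of degree $k-1$, and let $E=\Gamma\cap\{1\le x\le2\}$. We have $\|G\|_E\le CL^4$ by (\ref{Gb}), and $|T(z_0)|\le C\|T\|_E$ by (\ref{BW}). So the inequality $|G-T|\le1$ on $\overline{B_2}$ would imply $e^{L/2}\le CL^4$. We fix $L$ so large that this is false. Then $\sup_{B_2}|G-T|>1$.

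By (\ref{vb}) and (\ref{Ga}), $|G|\le C$ on $B_4$. Hence there is $k'$, independent of $r$, such that the terms of degree greater than $k'$ in the Taylor series of $G$ contribute at most $1/2$ on $B_2$. Therefore $|\partial^mG(0)|\ge c$ for some $m$ with $k\le|m|\le k'$. Put
\[
H(z)=(\partial^mG)(\delta_{R/8}z)/\partial^mG(0),\qquad z\in B_2 .
\]
Then $H(0)=1$. Using (\ref{Gb}) on $\Gamma\cap\{x\ge1\}$ and (\ref{Ga}) on $K$, we get $|H|\le C/(1+x/r)$ on $K$. Also $|H|\le e^{C/h(r)}$ on $B_2$, by (\ref{Ga}) and because $\log R\le C/h(r)$ by Lemma \ref{local} (2).

\emph{Step 3: a polynomial with its maximum at the origin.} By the last bound, a Taylor polynomial of $H$ of degree at most $C/h(r)$ approximates $H$ within $r$ on $\overline{B_1}$. Taking real parts of its coefficients, we obtain a real polynomial $S$ with $S(0)=1$ and $|S|\le C_0/(1+x/r)$ on $K$. Fix an integer $j\ge C_0^2$ and set
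\[
Q_r=S^2\Bigl(1-\frac{S^2-1}{j}\Bigr)^j .
\]
Then $Q_r(0)=1$, and on $K$ we have $0\le Q_r\le S^2e^{1-S^2}\le\min(1,eS^2)$.
\end{proof}

\begin{lemma}\label{Phi}
Let $0<\gamma<1$, and let $k$ be a positive integer. If $r$ is $A$-regular, there is $\Phi\in1+x^k\R[x,y]$ with
\[
\int_0^\infty\log\max_{a\le t\le1}|\Phi(\lambda,t\lambda^\alpha)|\,\frac{d\lambda}{\lambda^{1+\gamma}}\le-c+\frac{Cr^\gamma}{h(r)},
\]
where $c$ and $C$ may also depend on $\gamma$ and $k$. If $\beta=1/2$, one can take $\Phi\in\R[x]$.
\end{lemma}

\begin{proof}
By (\ref{BW}), $\log|Q_r|\le C/h(r)$ on $B_1$, and hence $\log|Q_r|\le C$ on $B_r$. Thus $\Phi_0=Q_r\circ\delta_r$ is bounded on $B_1$, and $|\Phi_0|\ge1/2$ on $B_{c_1}$ for some constant $c_1\in(0,1)$. On $\Gamma\cap\{x\le1/r\}$ we have $0\le x\Phi_0\le C_1$. Put
\[
\Phi=1-(x\Phi_0/C_1)^k .
\]
Then $0\le\Phi\le1$ on $\Gamma\cap\{x\le1/r\}$, and $\Phi\le1-c$ on $\Gamma\cap\{c_1/2\le x<c_1\}$. So the integral over $(0,1/r]$ is at most $-c$. For $\lambda\ge1/r$, inequality (\ref{BW}) applied to $\Phi\circ\delta_{1/r}$ gives $\log|\Phi(\lambda,t\lambda^\alpha)|\le C\log(2r\lambda)/h(r)$. So the integral over $[1/r,\infty)$ is at most $Cr^\gamma/h(r)$.
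\end{proof}

\subsection{The order of the Markov factors}

\begin{theorem}\label{order}
Let $\alpha>1$, $0\le a<1$ and $\beta=\beta(\alpha,a)$.

\noindent(1) $r^\beta\le h(r)\le Cr^\beta$ for $0<r\le1$.

\noindent(2) For $0<\gamma<1$, a polynomial $\Phi$ with $\Phi(0)=1$ satisfying (\ref{crit}) exists if and only if $\gamma>\beta$.

\noindent(3) $V_{K_{\alpha,a}}(z)\le C\operatorname{dist}(z,K_{\alpha,a})^{\beta/\alpha}$ near $K_{\alpha,a}$, and
\[
c\,n^{\alpha/\beta}\le M_n(K_{\alpha,a})\le C\,n^{\alpha/\beta},\qquad n\ge1 .
\]
\end{theorem}

\begin{proof}
(1) Suppose that $\phi(r)=h(r)r^{-\beta}$ is unbounded. For $r_0\in(0,1)$ choose $r\in[r_0,1]$ with $\phi(r)\ge\frac12\sup_{[r_0,1]}\phi$. Then $r$ is $2$-regular, and $\phi(r)\to\infty$ as $r_0\to0$. For small $r_0$, Lemma \ref{Phi} gives a polynomial satisfying (\ref{crit}) with $\gamma=\beta$. By Lemma \ref{criterion} this means $\beta<\beta$, a contradiction.

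(2) By (1), all $r$ are $A$-regular for one fixed $A$. If $\gamma>\beta$, then $r^\gamma/h(r)\to0$ as $r\to0$, and Lemma \ref{Phi} provides $\Phi$. The converse is Lemma \ref{criterion}.

(3) Let $u=\frac1n\log|P|$, where $\deg P\le n$ and $\|P\|_K\le1$. By (\ref{BW}) and (1), $u\le C\rho^\beta$ on $B_\rho$ for $\rho\le2$. Let $w\in K$ and $\rho=\|w\|$, and let $d=|z-w|$ be small. If $d\ge c\rho^\alpha$, then $\|z\|\le Cd^{1/\alpha}$, and so $u(z)\le Cd^{\beta/\alpha}$. If $d<c\rho^\alpha$, then Lemma \ref{local} (1), applied to $u\circ\delta_\rho$, gives
\[
u(z)\le C\rho^\beta(d/\rho^\alpha)^{1/2}\le Cd^{\beta/\alpha},
\]
because $\beta/\alpha<1/2$. This proves the bound for $V_K$, and (\ref{HM}) gives the upper bound for $M_n$.

For the lower bound take $P=yQ_r^{\lceil\alpha\rceil}$. Then $\deg P\le Cr^{-\beta}$, $\|P\|_K\le Cr^\alpha$ and $\partial_yP(0)=1$.
\end{proof}

\subsection{Continuity and irrational exponents}

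\begin{theorem}\label{cont}
(1) The function $\beta$ is continuous on $(1,\infty)\times[0,1)$.

\noindent(2) If $\alpha=p/q$ in lowest terms, then $\beta(\alpha,a)\ge1/(2q)$ for all $a$, and $\beta(\alpha,a)\to1/(2q)$ as $a\to1$.
\end{theorem}

\begin{proof}
(1) Upper semicontinuity follows from Theorem \ref{order} (2) and Lemma \ref{criterion}. For lower semicontinuity, let $(\alpha_j,a_j)\to(\alpha,a)$, and mark the corresponding objects with the index $j$. Let $u$ be admissible for $(\alpha_j,a_j)$, and fix a small $\eta>0$.

By Lemma \ref{local} (1), $u\le o(1)$ on $\Gamma\cap\{\eta\le x<1/2\}$ as $j\to\infty$, uniformly in $u$. For large $j$ the set $\Gamma\cap\{x<\eta\}$ lies in $B^{(j)}_{\sqrt\eta}$, where $u\le C\eta^{c/2}$ by Lemma \ref{local} (2). Hence there are $\varepsilon_j\to0$, independent of $u$, with $u\le\varepsilon_j$ on $\Gamma\cap B_{1/2}$. Consequently $u\le h(r)+\varepsilon_j$ on $B_{r/2}$. For fixed $r$ and large $j$ this set contains $B^{(j)}_{r/4}$, so $h_j(r/4)\le h(r)+\varepsilon_j$. By (\ref{beta}),
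\[
\liminf_{j\to\infty}\beta(\alpha_j,a_j)\ge\frac{\log h(r)}{\log(r/4)},
\]
and the right side tends to $\beta(\alpha,a)$ as $r\to0$.

(2) Let $\beta<\gamma<1$, let $\Phi$ satisfy (\ref{crit}), and let $g$ be as in Lemma \ref{criterion}. The function $v(s)=g(s^q,s^p)$ is subharmonic on $\C$ and positively homogeneous of degree $q\gamma$, with $v(0)=0$ and $v(1)<0$. It therefore takes a positive value, and Lemma \ref{slit} (1) forces $q\gamma\ge1/2$. Thus $\beta\ge1/(2q)$.

Now let $1/2<q\gamma<1$. Lemma \ref{Phi}, in the case $\beta=1/2$, gives $F\in1+s^{pq}\R[s]$ with $\int_0^\infty\log|F(s)|\,s^{-1-q\gamma}ds<0$. Every integer $\geq pq$ has the form $qi+pj$ with $i,j\ge0$. Hence $F(s)=\Phi(s^q,s^p)$ for a polynomial $\Phi$ with $\Phi(0)=1$. The integral in (\ref{crit}) is then negative for $t=1$, and by semicontinuity also for $t$ near $1$. So $\beta(\alpha,a)<\gamma$ for $a$ near $1$.
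\end{proof}

\begin{corollary}\label{all}
Let $N\ge2$. For every real $\mu\ge2$ there is a semialgebraic set $K\subset\R^N$, homeomorphic to a closed $N$-ball, such that $c\,n^\mu\le M_n(K)\le C\,n^\mu$.
\end{corollary}

\begin{proof}
For $\mu=2$ take a cube. For $\mu>2$ choose $q$ with $2(q+1)/q\le\mu<2(q+1)$, and put $\alpha=(q+1)/q$. By Proposition \ref{half} and Theorem \ref{cont}, there is $a$ with $\alpha/\beta(\alpha,a)=\mu$. Take $K=K_{\alpha,a}\times[0,1]^{N-2}$, and use Theorem \ref{order} together with Markov's inequality on an interval.
\end{proof}

\begin{example}
The Markov exponent of $\{0\le x\le1,\ y\ge0,\ a^2x^3\le y^2\le x^3\}$ is a continuous nondecreasing function of $a\in[0,1)$. It equals $3$ only for $a=0$, and it tends to $6$ as $a\to1$.
\end{example}

\begin{remark}
The Markov exponent is invariant under regular analytic maps \cite{BP}. For no finite $k$ is it invariant under semialgebraic $C^k$ diffeomorphisms. Indeed, let $\alpha>k$ be rational and not an integer, and let $0<a<1$. The map $(x,y)\mapsto(x,a|x|^\alpha+(1-a)y)$ sends $K_{\alpha,0}$ onto $K_{\alpha,a}$, and these sets have different exponents.
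\end{remark}

\section{Subanalytic domains and Puiseux expansions}

\subsection{The numerical data of a cusp}

Let $K\subset\R^2$ be a compact subanalytic domain. From now on the constants may depend on $K$. The boundary of $K$ is a finite union of analytic arcs, which are given by convergent Puiseux series at their endpoints (see \cite{BM}). A \emph{cusp} is a boundary point with interior angle zero. After a rigid motion, $K$ is given near a cusp by
\[
x\ge0,\qquad y_1(x)\le y\le y_2(x),
\]
where $y_1,y_2$ are Puiseux series with $y_i(x)=o(x)$. Put $\kappa=\ord(y_2-y_1)>1$ and write
\[
y_i(x)=\psi(x)+b_ix^\kappa+o(x^\kappa),\qquad i=1,2,
\]
where $\psi$ is the sum of the terms of order less than $\kappa$. Let $q\ge1$ be the least integer such that $\Psi(s):=\psi(s^q)$ is a polynomial in $s$. Write $\{b_1,b_2\}=\{b,b'\}$ with $|b'|\le|b|$, and put
\[
\ell=\sum_{\zeta^q=1,\ \zeta\ne1}\ord_s\bigl(\Psi(s)-\Psi(\zeta s)\bigr),\qquad a=\max(0,b'/b)\in[0,1).
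\]
By the minimality of $q$, each order in this sum is less than $q\kappa$. We call $(q,\kappa,\ell,a)$ the \emph{numerical data} of the cusp.

\begin{theorem}\label{main}
Let $K\subset\R^2$ be a compact subanalytic domain whose cusps have numerical data $(q_i,\kappa_i,\ell_i,a_i)$, $i\in I$. Then
\[
\mu(K)=\lim_{n\to\infty}\frac{\log M_n(K)}{\log n}=\max\Bigl(\{2\}\cup\Bigl\{\frac{q_i\kappa_i}{\beta(q_i\kappa_i+\ell_i,\,a_i)}\Bigm| i\in I\Bigr\}\Bigr).
\]
Moreover, $1/\mu(K)$ is the supremum of the numbers $\sigma$ for which an estimate $V_K(z)\le C\operatorname{dist}(z,K)^\sigma$ holds near $K$.
\end{theorem}

\begin{proof}
Let $\mu_0$ denote the maximum in the statement. By (\ref{HM}) it suffices to prove the H\"older estimate for every $\sigma<1/\mu_0$, and the inequality $\liminf\log M_n(K)/\log n\ge\mu_0$. Outside any fixed neighborhood of the cusps, each point of $K$ is a vertex of a parallelogram in $K$ whose sides and angles are bounded below. There Lemma \ref{slit} (2) gives the H\"older exponent $1/2$. Chebyshev polynomials in one variable give $M_n(K)\ge cn^2$. So we need only consider a single cusp, placed at the origin.

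Put $\alpha=q\kappa$, $\nu=\alpha+\ell$ and $\beta=\beta(\nu,a)$, and let
\[
E(s,y)=\prod_{\zeta^q=1,\ \zeta\ne1}\bigl(y-\Psi(\zeta s)\bigr).
\]
There is a real number $e_0\ne0$ such that
\begin{equation}\label{E}
E(s,y)=e_0s^\ell(1+o(1))\quad\text{when } s\to0\text{ in }\C\text{ and } y-\Psi(s)=O(|s|^\alpha).
\end{equation}
The expression $(y-\Psi(s))E(s,y)/(e_0b)$ is invariant under $s\mapsto\zeta s$, so it is a real polynomial $f(x,y)$ in $x=s^q$ and $y$. For a point of $K$ near the origin we take $s=x^{1/q}\geq 0$. By (\ref{E}), the set of values of $f/s^\nu$ on the vertical section of $K$ tends to the interval $[b'/b,1]$ as $s\to0$.

\emph{Step 1: decay at the cusp.} Fix $0<\gamma<\beta$. Let $u=\max(0,\frac1n\log|P|)$, where $\deg P\le n$ and $\|P\|_K\le1$. Let $M(r)$ be the maximum of $u$ on the compact set
\[
D_r=\{(x,y)\in\C^2\mid|x|\le r^q,\ |f(x,y)|\le r^\nu\}.
\]
We claim that $M(r)\le Cr^\gamma$ for $r\le1$, uniformly in $P$. The function $(x,W)\mapsto\max\{u(x,y)\mid f(x,y)=W\}$ is continuous and psh, so $M(r)$ is attained at a point where $|x|=r^q$ and $|f|=r^\nu$.

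By Theorem \ref{cont} (1) we can choose $a<t_1<t_2<1$ with $t_2\ge1/2$ and $\beta(\nu,t_1/t_2)>\gamma$. Let $h$ be the function attached to $(\nu,t_1/t_2)$. Choose first $\theta\in(0,1)$ and then $\eta\in(0,\theta/2)$ so that
\begin{equation}\label{choice}
h(\theta)+\frac{\log(2/\theta)}{\log(1/\eta)}\le(\theta/2)^\gamma .
\end{equation}
Let $r$ be small, $\eta r<|s|<r$ and $|W|<r^\nu$. By (\ref{E}) and Rouch\'e's theorem, for a suitable large constant $C_\eta$ the equation $f(s^q,y)=W$ has a unique solution $y=Y(s,W)$ with $|y-\Psi(s)|<C_\eta r^\alpha$. The function $Y$ is holomorphic. The $q$ numbers $Y(\zeta s,W)$ are distinct, so they are all the solutions. Put
\[
v(s,W)=u(s^q,Y(s,W))+M(r)\frac{\log(|s|/r)}{\log(1/\eta)} .
\]
Then $v\le M(r)$, and $\limsup v\le0$ as $|s|\to\eta r$. So $\max(v,0)$, extended by zero, is psh on $\{|s|<r,\ |W|<r^\nu\}$. It vanishes for $s\ge0$ and $t_1s^\nu\le W\le t_2s^\nu$, because for such $(s,W)$ with $s>\eta r$ the point $(s^q,Y(s,W))$ belongs to $K$.

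After the substitution $W\mapsto t_2W$, the definition of $h$ gives $v\le h(\theta)M(r)$ for $|s|<\theta r$ and $|W|<t_2(\theta r)^\nu$. This region contains the torus $|s|=\theta r/2$, $|W|=(\theta r/2)^\nu$. By (\ref{choice}) we obtain $M(\theta r/2)\le(\theta/2)^\gamma M(r)$ for all small $r$. Since $M(1)\le C$ by (\ref{BW}), the claim follows.

\emph{Step 2: the H\"older estimate.} Let $w\in K$ be near the origin, with first coordinate $\rho^q$. Let $z=(x,y)\in\C^2$ be such that $d=|z-w|$ is small, and put $r=\max(\rho,d^{1/\alpha})$. All branches of $\psi$ have bounded derivative near $0$. Continuing $x^{1/q}$ along the segment from $\rho^q$ to $x$, we thus find $s$ with $s^q=x$ and $|\Psi(s)-\Psi(\rho)|\le Cd$. Then $|s|\le Cr$ and $|y-\Psi(s)|\le Cr^\alpha$, whence $|E(s,y)|\le Cr^\ell$. So $z\in D_{Cr}$, and
\[
u(z)\le C\max(\rho,d^{1/\alpha})^\gamma .
\]
If $d\ge c\rho^\alpha$, this gives $u(z)\le Cd^{\gamma/\alpha}$. To treat smaller $d$, note that $w$ is a vertex of a parallelogram in $K$ with sides comparable to $\rho^\alpha$ and angles bounded below. On the corresponding bidisc we have just shown that $u\le C\rho^\gamma$. By Lemma \ref{slit} (2),
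\[
u(z)\le C\rho^\gamma(d/\rho^\alpha)^{1/2}\le Cd^{\gamma/\alpha}\qquad\text{for } d<c\rho^\alpha .
\]
Since $\gamma<\beta$ was arbitrary, this is the required estimate.

\emph{Step 3: peak polynomials at the cusp.} Now fix $\beta<\gamma<1$. By Lemma \ref{Phi} and Theorem \ref{order} (1), applied to $(\nu,a)$, there is a real polynomial
\[
\Phi(s,W)=1+\sum_{i>\ell,\ j\ge0}\phi_{ij}s^iW^j\quad\text{with}\quad\int_0^\infty\log\max_{b'/b\le t\le1}|\Phi(\lambda,t\lambda^\nu)|\,\frac{d\lambda}{\lambda^{1+\gamma}}<0 .
\]
(If $b'/b<0$, then $\beta=1/2$, and we take $\Phi$ independent of $W$.) For $0<\sigma<1$, let $\omega(\lambda)$ be the maximum of
\[
\log\Bigl|1+\sum\phi_{ij}(1+\varepsilon_i)\,\lambda_1^{\,i+\nu j}t^j\Bigr|
\]
over $|\varepsilon_i|\le\sigma$, $b'/b-\sigma\le t\le1+\sigma$ and $\lambda\le\lambda_1\le e^\sigma\lambda$. Then $\omega(\lambda)\le C\min(\lambda,\log(2+\lambda))$. By monotone convergence we can fix $\sigma$ so small that $\int_0^\infty\omega(\lambda)\lambda^{-1-\gamma}d\lambda<0$. Hence there is $\Lambda>1$ with
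\begin{equation}\label{trunc}
\int_{\lambda'}^{\lambda''}\omega(\lambda)\frac{d\lambda}{\lambda^{1+\gamma}}\le-c\qquad\text{whenever } 0<\lambda'\le1/\Lambda\text{ and }\lambda''\ge\Lambda .
\end{equation}

For $i>\ell$ put
\[
A_i=e_0^{-1}\sum_{\zeta^q=1}(\zeta s)^{i-\ell}E(\zeta s,y).
\]
This is a real polynomial in $x$ and $y$. On $K$ we have, for $\zeta\ne1$,
\[
E(\zeta s,y)=E(s,y)\frac{y-\Psi(s)}{y-\Psi(\zeta s)}=o(s^\ell),
\]
and so $A_i=s^i(1+o(1))$ by (\ref{E}).

Let $r$ be small. Put $\rho_k=re^{k\sigma}$ for $0\le k\le k_0$, where $k_0$ is the first index with $\rho_{k_0}\ge1$, and define
\[
\Phi_k=1+\sum\phi_{ij}\,\rho_k^{-i-\nu j}A_if^j,\qquad\Pi_r=\prod_{k=0}^{k_0}\Phi_k^{\lceil e^{k\sigma\gamma}\rceil}.
\]
Then $\deg\Pi_r\le Cr^{-\gamma}$, and on all of $K$ we have
\begin{equation}\label{glob}
\log|\Pi_r|\le C\sum_k(\rho_k/r)^\gamma\log(6/\rho_k)\le Cr^{-\gamma}.
\end{equation}

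Fix a small $s_0\le1/\Lambda$, independent of $r$, and let $K_0$ be the part $s\le s_0$ of the cusp. On $K_0\setminus\{0\}$ we have $\log|\Phi_k|\le\omega(\lambda)$ for every $\lambda$ in $I_k=[e^{-\sigma}s/\rho_k,\,s/\rho_k]$. Furthermore
\[
e^{k\sigma\gamma}=\frac{\gamma}{e^{\sigma\gamma}-1}\Bigl(\frac sr\Bigr)^\gamma\int_{I_k}\frac{d\lambda}{\lambda^{1+\gamma}} .
\]
We sum over $k$, and estimate the effect of rounding the exponents by the upper bound for $\omega$. This gives
\[
\log|\Pi_r|\le\frac{\gamma}{e^{\sigma\gamma}-1}\Bigl(\frac sr\Bigr)^\gamma\int_{e^{-\sigma}s/\rho_{k_0}}^{s/r}\omega(\lambda)\frac{d\lambda}{\lambda^{1+\gamma}}+C\log^2\Bigl(2+\frac sr\Bigr).
\]
For $s\le\Lambda r$ the right side is bounded above, and for $s\ge\Lambda r$ we can use (\ref{trunc}). Therefore
\begin{equation}\label{decay}
|\Pi_r|\le Ce^{-c(s/r)^\gamma}\quad\text{on }K_0 .
\end{equation}
Finally, for $s\le r$ we have $|\Phi_k-1|\le Cs/\rho_k$. Since $\gamma<1$, it follows that $\Pi_r=1+O(s/r)$ there.

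\emph{Step 4: the lower bound.} Let $\Delta>\operatorname{diam}K$, and put
\[
P=f\cdot\Pi_r\cdot\Bigl(1-\frac{x^2+y^2}{\Delta^2}\Bigr)^{\lceil C_2r^{-\gamma}\rceil}.
\]
If the constant $C_2$ is large, then $|P|\le Ce^{-r^{-\gamma}}$ on $K\setminus K_0$ by (\ref{glob}). On $K_0$ we have $|f|\le Cs^\nu$, so (\ref{decay}) gives $\|P\|_K\le Cr^\nu$.

Consider the vertical section of $K_0$ at $s=\varepsilon r$, where $\varepsilon>0$ is small and fixed. At its endpoints $P/s^\nu$ takes the values $1+O(\varepsilon)+o(1)$ and $b'/b+O(\varepsilon)+o(1)$ as $r\to0$. The section has length $O(r^\alpha)$, and hence $\|\partial_yP\|_K\ge cr^{\nu-\alpha}$. Since $\deg P\le Cr^{-\gamma}$, we conclude that $M_n(K)\ge cn^{\alpha/\gamma}$. Letting $\gamma$ decrease to $\beta$ completes the proof.
\end{proof}

\begin{example}
Let $0\le a<1$ and
\[
K=\{0\le x\le1,\ x^{3/2}+ax^{7/4}\le y\le x^{3/2}+x^{7/4}\}.
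\]
The only cusp has numerical data $(2,7/4,3,a)$, so $\mu(K)=7/(2\beta(13/2,a))$. By Proposition \ref{half} and Theorem \ref{cont}, this takes every value in $[7,14)$ as $a$ varies. If $x^{7/4}$ is replaced by $x^2$, then $q\kappa+\ell=7$ is an integer, and the exponent is $8$ for all $a$.
\end{example}

\end{document}
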